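\documentclass[prd,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nn{\nonumber}
\def\etal{\textit{et al.}}
\def\sK{\mathsf{K}}
\def\sM{\mathsf{M}}
\def\sA{\mathsf{A}}
\def\sP{\mathsf{P}}
\def\sL{\mathsf{L}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\vE{\vec{E}}
\def\vH{\vec{H}}
\def\va{\vec{a}}
\def\vx{\vec{x}}
\def\vX{\vec{X}}
\def\vs{\vec{s}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Wave-optical bounds on gravitational effects in quantum interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the gravitationally induced phase of light in a stationary spacetime from the full Maxwell equations, for dispersive devices of any shape and at any wavelength. Every scattering eigenphase of a transparent device lies between its flat-space values at two explicitly redshifted frequencies. For resonators this window reduces to the extreme values of Fermat's travel time per unit length over closed curves. For uniformly absorbing devices we obtain the first-order response with an explicit remainder that does not depend on the length or winding of a fibre. As a result, the optical Colella-Overhauser-Werner phase is independent of the post-Newtonian parameter $\gamma$ beyond geometric optics, up to a relative detuning set by the spatial curvature times the squared size of the apparatus, or the squared radius of the fibre. We also obtain in closed form the gravitational Faraday rotation in an axisymmetric waveguide.
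\end{abstract}

\maketitle

\section{Introduction}

Few experiments require both quantum theory and general relativity for their description. Interference of single photons that travel at different heights is among the simplest: the light is non-classical, and Newtonian gravity does not account for its phase \cite{zych12}. This optical version of the Colella-Overhauser-Werner (COW) experiment \cite{cow} has been proposed for satellites \cite{qs12}, for fibre spools \cite{hilweg17}, and for cavities coupled to narrow atomic lines \cite{paczos}.

Brodutch \etal\ \cite{bggst} analysed it in geometric optics. They showed that in a stationary spacetime the phase difference is the frequency times the difference in flight times, and that for arms of equal proper length it does not contain the parameterized post-Newtonian (PPN) parameter $\gamma$. They also estimated the gravitomagnetic rotation of polarization. The ray description has since been extended to general spacetimes \cite{terno20} and to a common framework for light and matter waves \cite{mmhw}. Two-mirror resonators were studied in Ref.~\cite{ratzel}.

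Single-mode fibres and resonant elements lie outside ray optics. The Maxwell equations were solved for straight fibres in weak fields in Refs.~\cite{beig,mieling22}. The most general wave treatment known to us is that of Mieling and Hudelist \cite{mh}, a multiple-scales expansion for gently bent step-index fibres with constant real indices in a stationary spacetime. Its remainders are specified by their formal order, and its coefficients are found by quadrature. Narrow resonances are modelled in Ref.~\cite{paczos} by evaluating a flat-space reflection amplitude at one redshifted frequency.

These treatments do not bound their own errors. That matters because the signal is about $10^{-16}$ of the total phase per metre of height, and accumulates in devices with dispersion, back-scattering and absorption. The role of $\gamma$ is also still debated: a recent proposal aims to measure it with fibre coils \cite{hakimi}.

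Our first aim is to replace these approximations by inequalities. The main result, Eq.~\eqref{main}, brackets the phases of an arbitrary transparent device by its own flat-space spectrum. It involves no expansion in the wavelength, the field strength or the accumulated phase. Equation~\eqref{fermat} is its gauge-invariant form for resonators, and Eq.~\eqref{remainder} covers absorbing devices. Our second aim is to apply the results near the Earth, where they give a quantitative form of $\gamma$-independence, Eq.~\eqref{gamma}, and a closed expression, Eq.~\eqref{faraday}, for the gyrotropy factor that was computed numerically in Ref.~\cite{mh}.

The tools are taken from elsewhere. They are the equivalence of a metric to a medium \cite{pleb,ll2}, Foster's reactance theorem and its descendants \cite{foster,mdp,cwm}, the Wigner-Smith matrix \cite{smith,ambichl}, and the min-max principle. To our knowledge the resulting bounds on gravitational effects are new.

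Section~\ref{sec:stat} derives the bounds in a general stationary spacetime. Section~\ref{sec:ppn} specializes to the PPN metric, and Sec.~\ref{sec:impl} gives estimates and discusses the assumptions. Geometric estimates are collected in the Appendix.

We use the signature $-+++$, Heaviside-Lorentz units and the time dependence $e^{-i\omega t}$. We set $c=1$ except in near-Earth formulas. Arrows, vector products and $|\va|$ refer to Euclidean space. Inequalities between Hermitian matrices are those of their quadratic forms, and the norm of a matrix is its operator norm. The label $0$ marks a device at rest in an inertial frame in flat spacetime.

\section{Interferometry in a stationary spacetime}\label{sec:stat}

We first recall the ray-optical result, and then formulate and bound its wave-optical counterpart.

\subsection{Optical COW experiment}

A stationary metric can be written as \cite{ll2}
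\be
ds^2=-V^2(dt-a_idx^i)^2+l_{ij}dx^idx^j, \label{metric}
\ee
with a smooth time-independent lapse $V$, shift $a_i$ and spatial metric $l_{ij}$. Light of conserved frequency $\omega$ has the local frequency $\omega/V$. In vacuum it traverses a curve $C$ in the coordinate time
\be
T(C)=\int_C\Big(V^{-1}\sqrt{l_{ij}dx^idx^j}+a_idx^i\Big),
\ee
and geometric optics assigns to it the phase $\omega T(C)$. For two horizontal arms with the same proper delay $\tau$ and a height difference $h$ this gives \cite{bggst}
\be
\Delta\psi=\omega\tau\,gh/c^2, \label{ray}
\ee
where $g$ is the free fall acceleration.

\subsection{Wave optics}

By a device we mean a bounded connected Lipschitz domain $\cD$ of Euclidean space that is filled with a local linear medium. Its permittivity and permeability tensors at frequency $\nu$ form a $6\times6$ matrix $\sM(\vx,\nu)=\mathrm{diag}(\varepsilon,\mu)$, which is bounded and measurable in $\vx$. No symmetry or smoothness is required.

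The device is placed at rest in the metric \eqref{metric}, and the Euclidean labels of its material points serve as spatial coordinates. Thus $l_{ij}-\delta_{ij}$ measures its strain. We assume that each material element obeys its rest-frame constitutive law at the local frequency. In these coordinates the law is described by $\tilde\sM=\mathrm{diag}(\tilde\varepsilon,\tilde\mu)$, where $\tilde\varepsilon^{ij}=\sqrt{\det l}\,\varepsilon^{ij}$ for the strained material, and similarly for $\tilde\mu$.

Let $\vE$ and $\vH$ be $V$ times the covariant components of the locally measured fields. The Maxwell equations become \cite{pleb,ll2}
\begin{align}
(\vec\nabla-i\omega\va)\times\vE&=i(\omega/V)\tilde\mu\vH, \nn\\
(\vec\nabla-i\omega\va)\times\vH&=-i(\omega/V)\tilde\varepsilon\vE. \label{maxwell}
\end{align}
With $\Psi=(\vE,\vH)$ and $\sL\Psi:=(i\vec\nabla\times\vH,-i\vec\nabla\times\vE)$ they read
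\be
\sL\Psi=\sK\Psi,\qquad \sK=\frac{\omega}{V}\tilde\sM\Big(\frac{\omega}{V}\Big)+\omega\sA, \label{K}
\ee
where $\sA\Psi:=(-\va\times\vH,\va\times\vE)$. The matrix $\sA$ is Hermitian and has the norm $|\va|$. In flat spacetime $\sK$ reduces to $\sK_0(\nu):=\nu\sM(\nu)$.

Light enters and leaves through $N$ ports, which we model as in microwave theory \cite{mdp}. The tangential electric field on $\partial\cD$ is $\sum_nv_n\vec e_n$, where the $\vec e_n$ are fixed linearly independent traces of fields with a square-integrable curl. The rest of the boundary is therefore perfectly conducting. Two polarizations in one aperture count as two ports. The port currents are $j_n:=-\oint(\vec e_n^{\,*}\times\vH)\cdot d\vec\Sigma$, with $d\vec\Sigma$ pointing outward. The incoming and outgoing amplitudes $\alpha,\beta\in\mathbb{C}^N$ and the scattering matrix $S$ are defined by
\be
v=\sqrt2(\alpha+\beta),\quad j=\sqrt2(\alpha-\beta),\quad \beta=S\alpha.
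\ee

If $\Psi_1$ and $\Psi_2$ solve Eq.~\eqref{K} with the matrices $\sK_1$ and $\sK_2$, the divergence theorem gives
\begin{align}
\int_\cD\Psi_1^\dag(\sK_2-\sK_1^\dag)\Psi_2&=i(v_1^\dag j_2+j_1^\dag v_2)\nn\\
&=4i(\alpha_1^\dag\alpha_2-\beta_1^\dag\beta_2). \label{green}
\end{align}

\subsection{Phase}\label{sec:phase}

We call a device transparent in an open frequency band if $\sM$ and $\tilde\sM$ are Hermitian and uniformly positive there, depend smoothly on $\nu$, and
\be
\partial_\nu\sM\geq0,\qquad \partial_\nu(\nu\sM)\geq1. \label{passive}
\ee
Both inequalities follow by differentiation from a Kramers-Kronig representation $\sM=1+\int d\sigma(\nu')/(\nu'^2-\nu^2)$ in which $d\sigma\geq0$ vanishes on the band \cite{ll8}. The dispersion may be arbitrarily strong.

Let $\eta(\vx)\geq0$ be a continuous bound on the optical effect of the strain, $e^{-\eta}\sM\leq\tilde\sM\leq e^{\eta}\sM$. Define $n_\pm:=e^{\pm\eta}/V$ and the window
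\be
\nu_-:=\omega\inf_\cD\big(n_--|\va|\big),\quad \nu_+:=\omega\sup_\cD\big(n_++|\va|\big). \label{window}
\ee
We assume that the band contains this window, extended by its own width on each side.

The first inequality in Eq.~\eqref{passive} implies
\be
\sK_0(\omega n_-)\leq(\omega/V)\tilde\sM(\omega/V)\leq\sK_0(\omega n_+). \label{npm}
\ee
The second gives $\sK_0(\nu+\omega|\va|)-\sK_0(\nu)\geq\omega|\va|\geq\pm\omega\sA$. Hence at every point
\be
\sK_0(\nu_-)\leq\sK\leq\sK_0(\nu_+). \label{order}
\ee

It remains to transfer this ordering to the phases. The operator $\sL$ is unbounded in both directions, so the min-max principle does not apply to it directly. For any bounded, uniformly positive Hermitian $\sK$ we consider instead
\be
q[\vE]:=\max_{f,\vH}\int_\cD\Big[2\re\big(\vH^*\!\cdot(-i\vec\nabla\times\vE)\big)-\Psi^\dag\sK\Psi\Big], \label{q}
\ee
where $\Psi=(\vE+\vec\nabla f,\vH)$, $f\in H^1_0(\cD)$, $\vH\in L^2(\cD)$, and $\vE$ satisfies the port condition. The functional is strictly concave in $(\vec\nabla f,\vH)$. The maximizer is thus unique and linear in $\vE$, and $q$ is a Hermitian form. It decreases when $\sK$ increases, and does so strictly if the increase is uniformly positive.

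Adding $\vec\nabla f$ to $\vE$ changes neither $q$ nor $v$, so we work on the space of fields with $\vec\nabla\!\cdot\!\vE=0$ and the squared norm $\int(|\vE|^2+|\vec\nabla\times\vE|^2)$. This space embeds compactly in $L^2$. For $v=0$ that is Weber's theorem \cite{weber}, and the ports add only $N$ dimensions. The trial values $f=0$ and $\vH=-i\epsilon\vec\nabla\times\vE$ with a small $\epsilon>0$ give
\be
q[\vE]\geq c_1\int|\vec\nabla\times\vE|^2-c_2\int|\vE|^2,\qquad c_1>0.
\ee
Consequently $q+\lambda|v|^2$ is represented by a positive definite operator plus a compact one. It obeys the Fredholm alternative for complex $\lambda$. For real $\lambda$ it has a finite nullity and a finite index, that is, number of negative eigenvalues.

Varying $\vH$ and $\vE$ in Eq.~\eqref{q} shows that the maximizing $\Psi$ solves Eq.~\eqref{K} with port currents $j$ if and only if
\be
q(\vE',\vE)=-iv'^\dag j\quad\text{for all }\vE'. \label{weak}
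\ee
Every solution arises in this way. Prescribing $\alpha$ sets $j=2\sqrt2\alpha-v$, so the form to be inverted is $q-i|v|^2$. Its imaginary part shows that its kernel and the kernel of its adjoint consist of the solutions with $v=j=0$, which we call trapped modes. The source term vanishes on them. Hence $S$ exists, and it is unitary by Eq.~\eqref{green}. Without trapped modes the solution depends smoothly on $\sK$, and Eq.~\eqref{green} gives the Wigner-Smith relation \cite{smith,ambichl}
\be
\alpha^\dag(-iS^\dag dS)\alpha=\frac14\int_\cD\Psi^\dag d\sK\,\Psi. \label{ws}
\ee

To compare eigenphases that may differ by many periods we label them by a counting function, a familiar device in scattering theory \cite{push}. For $|\theta|<\pi$ the condition $\beta=e^{i\theta}\alpha$ is equivalent to $j=-i\tan(\theta/2)v$. By Eq.~\eqref{weak} its solutions form the kernel of
\be
q_\theta:=q+\tan(\theta/2)|v|^2.
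\ee
Let $I(\theta)$ be the index of $q_\theta$. Trapped modes lie in the kernel for every $\theta$ and can be factored out. The remaining kernel has the dimension $m$ of the eigenspace of $S$ with eigenvalue $e^{i\theta}$, and $|v|^2$ is positive definite on it. By first-order perturbation theory exactly $m$ eigenvalues of $q_\theta$ cross zero upward there. Thus $I$ drops by $m$ at each eigenphase and is constant between them.

We extend $I$ to the real line by $I(\theta+2\pi)=I(\theta)-N$. Since $S$ has $N$ eigenvalues, the drop at $\theta=\pi$ is then the multiplicity of $-1$. For integer $k$ define
\be
\theta_k:=\sup\{\theta:I(\theta)\geq k\},\qquad \Theta:=\theta_1+\dots+\theta_N.
\ee
The $\theta_k$ are the eigenphases of $S$ in decreasing order, $\theta_{k-N}=\theta_k+2\pi$, and $e^{i\Theta}=\det S$. They have three properties.

(i) If $\sK'\geq\sK$, then $q'_\theta\leq q_\theta$. Hence $I'\geq I$ and $\theta'_k\geq\theta_k$.

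(ii) If $\sK$ has no trapped mode, the $\theta_k$ are continuous at $\sK$. Indeed, away from the eigenphases $q_\theta$ is invertible, and its index is locally constant.

(iii) If $\sK$ has a trapped mode and $\sK'-\sK$ is uniformly positive, the kernel of $q_\theta$ joins the negative subspace. Then $I'\geq I+1$, so $\theta'_k\geq\theta_{k-1}$ and $\Theta'\geq\Theta+2\pi$.

Combining (i) with Eq.~\eqref{order} gives our main result. \textit{For every transparent device at rest in a stationary spacetime, and every $k$,}
\be
\theta^0_k(\nu_-)\;\leq\;\theta_k\;\leq\;\theta_k^0(\nu_+). \label{main}
\ee

Suppose now that the flat device has no trapped mode in the window. By (ii) the $\theta_k^0(\nu)$ are then its ordinary unwrapped eigenphases, which can be measured at the ports. In this case all amplitudes are controlled as well:
\be
\|S-S_0(\nu_-)\|+\|S_0(\nu_+)-S\|\leq\Theta_0(\nu_+)-\Theta_0(\nu_-). \label{norm}
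\ee
If the right-hand side is at least $4$, this follows from unitarity. Otherwise choose $\nu'>\nu_+$ with $\Theta_0(\nu')-\Theta_0(\nu_-)<2\pi$. By (i) and (iii), no matrix between $\sK_0(\nu_-)$ and $\sK_0(\nu_+)$ has a trapped mode. Along the straight segments from $\sK_0(\nu_-)$ to $\sK$ and from $\sK$ to $\sK_0(\nu_+)$, Eq.~\eqref{ws} gives $-iS^\dag dS\geq0$. Therefore $\|dS\|\leq\mathrm{tr}(-iS^\dag dS)=d\Theta$, and integration yields Eq.~\eqref{norm}.

\subsection{Resonators}

The window \eqref{window} depends on the synchronization of clocks, since $t\to t-f(\vx)$ replaces $\va$ by $\va-\vec\nabla f$. For a closed resonator ($N=0$) this freedom can be used in full. Define
\begin{align}
\Lambda_+&:=\sup_C\frac1{|C|}\oint_C\big(n_+|d\vx|+\va\cdot d\vx\big),\nn\\
\Lambda_-&:=\inf_C\frac1{|C|}\oint_C\big(n_-|d\vx|+\va\cdot d\vx\big),
\end{align}
where $C$ ranges over oriented closed curves in $\cD$ of Euclidean length $|C|$.

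The optimal $f$ is found by the construction used for the Ma\~n\'e critical value \cite{cipp}. Assign to a path the cost $\int[(\Lambda_+-n_+)|d\vx|-\va\cdot d\vx]$. Closed curves have non-negative cost, so the infimum $-f(\vx)$ over paths from a base point to $\vx$ is finite and Lipschitz. Extending a path by a short segment shows that $|\va-\vec\nabla f|\leq\Lambda_+-n_+$ almost everywhere. In this gauge $\sK\leq\sK_0(\omega\Lambda_+)$. The cost $\int[(n_--\Lambda_-)|d\vx|+\va\cdot d\vx]$, with the infimum $+f$, gives a second gauge in which $\sK\geq\sK_0(\omega\Lambda_-)$.

The index $I$ and nullity $z$ of $q$ are the same in all these gauges. By Eq.~\eqref{maxwell}, multiplication by $e^{-i\omega sf}$ maps the solutions for $\va$ onto those for $\va-s\vec\nabla f$. For $0\leq s\leq1$ the matrix $\sK$ stays positive, by our assumption on the band and because $\Lambda_-\leq n_\pm\leq\Lambda_+$. The nullity is constant along this family, and hence so is the index. Monotonicity now gives
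\be
I_0(\omega\Lambda_-)\leq I,\qquad I+z\leq(I_0+z_0)(\omega\Lambda_+).
\ee

Number the modes at a resonance by $k=I+1,\dots,I+z$. Since $\sK_0$ increases strictly with $\nu$, the flat resonances $\omega_k^0$ are thereby numbered in increasing order. It follows that \textit{every resonance $\omega_k$ of a transparent resonator satisfies}
\be
\Lambda_-\;\leq\;\omega_k^0/\omega_k\;\leq\;\Lambda_+. \label{fermat}
\ee

Only Eq.~\eqref{npm} was required of $n_\pm$. We may take $n_+=n_-=1/V$ for an unstrained device, and $n_+=n_-=W/V$ for a non-dispersive one with $l_{ij}=W^2\delta_{ij}$. In both cases $\Lambda_\pm$ are the extreme values of $T(C)/|C|$, so the travel times of ray optics bound the exact spectrum. These constants are optimal among the resonators that fit in $\cD$. In the limit of vanishing cross-section, an empty coaxial ring along $C$ has the lowest transverse electromagnetic resonances $2\pi/T(\pm C)$, as against $2\pi/|C|$ in flat space.

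\subsection{Absorption}\label{sec:abs}

With absorption the group delay can be negative, and the ordering \eqref{main} fails. However, absorption limits the time for which light can be stored, and this controls perturbation theory.

Let the flat device at a reference frequency $\nu$ have $\varepsilon=\varepsilon'+i\varepsilon''$, with Hermitian $\varepsilon'$, $\varepsilon''$ and $\mu$. We assume that $\varepsilon'$ and $\mu$ are uniformly positive and that $\varepsilon''\geq\xi\varepsilon'$ throughout $\cD$ for some loss tangent $\xi>0$. Set
\be
\sP:=\nu\,\mathrm{diag}(\varepsilon',\mu),\qquad Q:=2/\xi+\xi/2,
\ee
and write $\|\Psi\|^2:=\int\Psi^\dag\sP\Psi=u_E+u_H$ as the sum of its electric and magnetic parts.

Consider the driven equation $(\sL-\sK_0)\Psi=\sP F$, and let $p_E$ and $p_H$ be the two parts of $\int\Psi^\dag\sP F$. We multiply the electric equation by $\vE^*$ and the magnetic one by $\vH^*$, integrate, and subtract the conjugate of the second from the first:
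\be
u_H-u_E+i(v^\dag j-\ell)=p_E-p_H^*, \label{balance}
\ee
where $\ell:=\nu\int\vE^*\!\cdot\varepsilon''\vE\geq\xi u_E$.

For $\alpha=0$ we have $v^\dag j=-|v|^2$, and the real and imaginary parts of Eq.~\eqref{balance} give
\begin{align}
\|\Psi\|^2&\leq-\frac2\xi\im(p_E+p_H)+\re(p_E-p_H)\nn\\
&\leq\sqrt{1+4/\xi^2}\,\big(|p_E|+|p_H|\big)\leq Q\|\Psi\|\,\|F\|. \label{res}
\end{align}
For $F=0$ and $|\alpha|=1$ they give $\ell=2(1-|\beta|^2)$ and $u_H-u_E=4\,\im\beta^\dag\alpha$. Hence
\be
\|\Psi\|^2\leq4(1-|\beta|^2)/\xi+4|\beta|\leq2Q. \label{stored}
\ee
The same estimates hold for the adjoint problem, in which $\sK_0^\dag$ replaces $\sK_0$ and $\beta$ is prescribed. An operator that is bounded below together with its adjoint is invertible, so both problems are uniquely solvable.

Gravity enters through
\be
\Delta:=\sK-\sK_0(\nu),\qquad \delta:=\sup_\cD\|\sP^{-1/2}\Delta\,\sP^{-1/2}\|.
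\ee
Let $\Psi_0$ and $\Psi$ be the solutions with a unit input $\alpha$ in flat and curved spacetime, and let $\Phi_0$ be the flat adjoint solution with a unit output $\beta$. For $Q\delta<1$, Eq.~\eqref{res} shows that the Born series for $\Psi$ converges and
\be
\|\Psi-\Psi_0\|\leq\frac{Q\delta}{1-Q\delta}\|\Psi_0\|.
\ee
Applying Eq.~\eqref{green} to the pairs $(\Phi_0,\Psi)$ and $(\Phi_0,\Psi_0)$ and subtracting gives the exact relation
\be
\beta^\dag(S-S_0)\alpha=\frac i4\int_\cD\Phi_0^\dag\Delta\Psi. \label{exact}
\ee
With Eq.~\eqref{stored} we conclude that, \textit{whenever $Q\delta<1$,}
\be
\bigg|\beta^\dag(S-S_0)\alpha-\frac i4\int_\cD\Phi_0^\dag\Delta\Psi_0\bigg|\leq\frac{(Q\delta)^2}{2(1-Q\delta)}. \label{remainder}
\ee
The constant $Q$ depends only on the loss tangent. The size and shape of the device and any disorder in it do not enter.

Equation~\eqref{exact} also holds between two curved metrics. Suppose that both perturbations have size at most $\delta$ and that their difference has size $\delta'$. Each of the two fields then has a norm of at most $\sqrt{2Q}/(1-Q\delta)$, and
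\be
\|S-S'\|\leq\frac{Q\delta'}{2(1-Q\delta)^2}. \label{lipschitz}
\ee

\section{Interferometry in the PPN approximation}\label{sec:ppn}

In Earth-centred non-rotating coordinates the PPN metric used in Ref.~\cite{bggst} has
\begin{gather}
V=1-\frac{U}{c^2},\qquad l_{ij}=\Big(1+\frac{2\gamma U}{c^2}\Big)\delta_{ij},\nn\\
\va=-(1+\gamma)\frac{G}{c^3}\frac{\vec J\times\vx}{r^3}, \label{ppn}
\end{gather}
where $-U$ is the Newtonian potential and $\vec J$ is the Earth's angular momentum. Outside a spherical Earth, at the distance $b$ from its centre, the sectional curvature of $l_{ij}$ ranges from $-\gamma g/c^2b$ on vertical planes to $2\gamma g/c^2b$ on the horizontal one. Its largest modulus is
\be
\cR=\frac{2|\gamma|g}{c^2b}\approx3\times10^{-23}|\gamma|\ \mathrm{m}^{-2}.
\ee

\subsection{Phase}

A Euclidean body cannot be placed in a curved space without strain. The Appendix shows that for isotropic materials there are placements with
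\be
\eta\leq2\ln\frac{\sqrt\cR L}{\sin(\sqrt\cR L)}\simeq\frac{\cR L^2}{3},\qquad \eta\leq\frac32\cR\rho^2. \label{eta}
\ee
The first bound applies to a body contained in a ball of radius $L$. The second applies to a guide of outer radius $\rho$ and any length, whose bending radius is at least $10\rho$.

Consider a transparent device in a static field, $\va=0$. Let $\theta_k^{\rm E}(\omega)$ be the eigenphases computed with the same lapse at each material point but with a Euclidean spatial metric, that is, from $\sK^{\rm E}(\omega)=\sK_0(\omega/V)$. Equation~\eqref{npm} with a constant $\eta$ states that $\sK^{\rm E}(\omega e^{-\eta})\leq\sK\leq\sK^{\rm E}(\omega e^\eta)$. By property (i),
\be
\theta_k^{\rm E}(\omega e^{-\eta})\;\leq\;\theta_k(\omega)\;\leq\;\theta_k^{\rm E}(\omega e^{\eta}). \label{gamma}
\ee
The functions $\theta_k^{\rm E}$ are determined by the redshift alone. \textit{The entire effect of the spatial geometry, and hence of $\gamma$, is at most that of a relative detuning $\eta$.}

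The first bound in Eq.~\eqref{eta} has the correct order. The rim of a horizontal disc with unstrained radii is shortened by the fraction $\cR L^2/6$ for $\gamma>0$, and a ring resonator attached to it is detuned by that amount.

We now return to the COW experiment, with two identical delay elements of arbitrary internal structure. The phase of an element is $\psi:=\Theta/N$. For $N=1$ this is the reflection phase. For $N=2$ unitarity gives $\det S=-S_{21}/S_{12}^*$. In a static field, reciprocal materials and real port profiles give $S_{12}=S_{21}$, so that $\psi+\pi/2$ is the transmission phase modulo $\pi$, even with internal reflections. We take the connecting links to be reflectionless and congruent, so that their phases cancel.

Suppose that the flat element has no trapped mode in or between the two windows. By Eq.~\eqref{main} and continuity, the lower and upper elements have the phases $\psi_0(\nu_1)$ and $\psi_0(\nu_2)$ for some frequencies in their respective windows. Therefore
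\be
\Delta\psi=\int_{\nu_2}^{\nu_1}\tau(\nu)\,d\nu, \label{cowexact}
\ee
where $\tau=d\psi_0/d\nu$ is the flat-space group delay. If the elements have the vertical extent $d$, then for a uniform $g$ and to first order in $gh/c^2$ and $\eta$,
\be
\nu_1-\nu_2=\omega\frac{gh}{c^2}(1+r_h),\qquad |r_h|\leq\frac dh+\frac{2\eta c^2}{gh}.
\ee
This extends Eq.~\eqref{ray} to gratings, coupled cavities and transparent slow-light media. It remains valid when the redshift exceeds the width of their spectral features.

The factor $1+\gamma$ that appears for equal coordinate lengths \cite{bggst,mmhw} belongs to a different placement. Rescale the coordinates so that $U=0$ at a point of the device, and identify the material labels with the coordinates of Eq.~\eqref{ppn}. Then $\tilde\sM=(1+\gamma U)\sM$, and for unit input power Eq.~\eqref{ws} gives the first-order shift
\be
\alpha^\dag(-iS^\dag dS)\alpha=\omega\int_\cD\big[U(w+\gamma w')+\va\cdot\vs\,\big]. \label{first}
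\ee
Here $w=\frac14\Psi^\dag\partial_\nu(\nu\sM)\Psi$ is the energy density, $w'=\frac14\Psi^\dag\sM\Psi$, and $\vs=\frac12\re(\vE\times\vH^*)$ is the Poynting vector. This is the wave form of the usual weak-field phase \cite{stod}. Without material dispersion $w'=w$, and the factor $1+\gamma$ is recovered. Its $\gamma$ term describes a physical dilation of the material by $\gamma U$.

\subsection{Polarization rotation}

Consider a straight, transparent, non-magnetic guide with an axisymmetric profile $\varepsilon(r,\nu)$, and set $V=1$ on its axis. Let it rotate relative to local gyroscopes at the uniform rate $\vec\Omega=\frac12\vec\nabla\times\va$. For Eq.~\eqref{ppn} this rate is minus the Lense-Thirring precession rate, and on the ground it is dominated by the Earth's rotation. We work to first order in $\Omega$, with no restriction on the wavelength or the index contrast.

Take a pair of guided modes with the dependence $e^{i(k_zz\pm\phi)}$ that is degenerate with no other mode, and write $k_z=\bar n\omega$. Up to a gradient, $\va=\Omega_\parallel\hat z\times\vx_\perp+2\vec\Omega_\perp\times\vx_\perp$. The second term changes the azimuthal index by one and has no matrix elements within the pair. Applying the divergence theorem to a slice of the guide, as in Eq.~\eqref{green}, gives
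\be
\delta k_z^\pm=\pm\omega\Omega_\parallel\frac{\cJ}{\cP},\quad \cP=\int s_z\,d^2x,\quad \cJ=\int rs_\phi\,d^2x, \label{split}
\ee
where the integrals refer to the $+$ mode. The analogous relation for cavities goes back to Heer \cite{heer}. The plane of polarization turns at the rate $d\chi/dz=-\delta k_z^+$.

The ratio $\cJ/\cP$ follows from a symmetry. The $+$ mode is invariant under the screw motion generated by $\vX=k_zr\hat\phi-\hat z$. The Lie derivative of the one-form $\vE$ along $\vX$ therefore vanishes:
\be
\vec\nabla(\vX\!\cdot\!\vE)=\vX\times(\vec\nabla\times\vE)=i\omega\vX\times\vH.
\ee
Multiplying by $\vE^*$ gives $\vX\!\cdot\!(\vE^*\times\vH)=(i/\omega)\vE^*\!\cdot\!\vec\nabla(\vX\!\cdot\!\vE)$. We integrate the real part over the cross-section and then by parts. There is no boundary term, because the mode decays or $\vX\!\cdot\!\vE$ vanishes on a conducting wall. The result is $k_z\cJ-\cP=\zeta\cP$, where
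\be
\zeta:=\frac{1}{2\omega\cP}\,\im\!\int(\vec\nabla\!\cdot\!\vE)^*\,(k_zrE_\phi-E_z)\,d^2x.
\ee
Hence the rotation rate is
\be
\frac{d\chi}{dz}=-\frac{\Omega_\parallel}{\bar nc}\,(1+\zeta). \label{faraday}
\ee
No frequency derivative of $\varepsilon$ appears in it.

For a homogeneously filled metallic guide $\zeta=0$. For a step-index fibre the divergence is concentrated at the core radius $r_c$, and
\be
\zeta=\frac{\pi r_c}{\omega\cP}\,\im\big\{[E_r]^*(k_zr_cE_\phi-E_z)\big\}_{r=r_c}, \label{zeta}
\ee
where $[E_r]$ is the outward jump of the radial field.

The gyrotropy factor of Ref.~\cite{mh} is the rotation rate divided by $2\Omega_\parallel/c$, so its magnitude is $\varpi=(1+\zeta)/2\bar n$. For weak guidance, with indices $n_1>n_2$ and a decreasing scalar profile $u(r)$, Eq.~\eqref{zeta} reduces to
\be
\zeta\simeq\Big(\frac{n_1^2}{n_2^2}-1\Big)\frac{\pi r_c^2u(r_c)^2}{\int u^2d^2x}.
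\ee
The last factor lies between $0$ and $1$. The indices $1.4712$ and $1.4659$ of Ref.~\cite{mh} then give $0.339<\varpi<0.344$, consistent with the value $0.341$ reported there.

\section{Implications}\label{sec:impl}

\subsection{Redshift and interferometric phase}

\subsubsection{Experimental issues}

A long fibre has a dense set of cladding modes, which are damped by absorption. It is therefore best described by Sec.~\ref{sec:abs}. Consider 50 km of fibre at 1550 nm, wound on a spool of height 0.2 m. We model the attenuation of 0.2 dB/km as absorption, assume that the coating absorbs at least as strongly, and end the domain at $\rho=0.125$ mm. Then $\xi\approx8\times10^{-12}$ and $Q\approx2.6\times10^{11}$.

We refer each spool to the local frequency at its mid-height and synchronize clocks along the fibre. As shown in the Appendix, this extracts the Sagnac phase exactly. The lapse then contributes about $1\times10^{-17}$ to $\delta$, and the Earth's rotation less than $7\times10^{-17}$. The remainder in Eq.~\eqref{remainder} is below $4\times10^{-10}$.

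For $h=1$ m the COW phase is $3\times10^{-5}$ rad, and it changes the transmitted amplitude by $10^{-5}$. The remainders of the two arms together are thus less than $10^{-4}$ of the signal, whatever the winding and back-scattering. Equation~\eqref{eta} gives $\eta\sim10^{-30}$. At fixed lapse and shift, Eq.~\eqref{lipschitz} then limits the effect of $\gamma$ to less than $10^{-13}$ of the signal.

Two limitations should be noted. First, the strain is an input. Equation~\eqref{eta} bounds only what curvature forces on the apparatus. Sagging under its own weight and thermal expansion can be much larger, and must be included in $\tilde\sM$ and controlled separately. Second, devices that combine absorbing and strictly lossless regions, such as those of Ref.~\cite{paczos}, have $\xi=0$. Equation~\eqref{remainder} holds for them with any $Q$ for which the final bounds of Eqs.~\eqref{res} and \eqref{stored} and their adjoints are valid, but we have no universal value of that constant.

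\subsubsection{Applications}

Dispersion has long been suggested as a means of detecting the redshift \cite{manly}. Applied to a whole transparent interferometer, Eq.~\eqref{norm} limits every such scheme: the signal cannot exceed the total Wigner-Smith delay $d\Theta_0/d\nu$, integrated over the window. The matrix $S$ also transforms the photon annihilation operators. For any $n$-photon state of frequency $\omega$, entangled or not, the output state vector therefore differs from the flat-space one at $\nu_\pm$ by at most $n[\Theta_0(\nu_+)-\Theta_0(\nu_-)]$ in norm.

Equations~\eqref{gamma} and \eqref{lipschitz} extend to fibres and resonators the conclusion of Ref.~\cite{bggst} that the optical COW experiment tests the redshift rather than spatial curvature. The signal proportional to $1+\gamma$ expected in Ref.~\cite{hakimi} corresponds to the dilated placement of Eq.~\eqref{first}. It does not occur for coils that keep their proper dimensions when raised.

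\subsection{Polarization}

By Eq.~\eqref{split}, gravitational Faraday rotation is the Sagnac phase of the energy that circulates around the axis of the mode. That flow encloses an area of about $1/2k_z$ per unit length. This explains why polarization rotation was found in Ref.~\cite{bggst} to be smaller than the post-Newtonian Sagnac phase by the ratio of the wavelength to an arm length.

For $\bar n=1$ and $\zeta=0$, Eq.~\eqref{faraday} is Skrotskii's vacuum result \cite{skrot}, which is also the basis of proposed helicity gyroscopes \cite{fedderke}. Slowing the light by material dispersion increases the redshift phase \eqref{cowexact}, but leaves the rotation unchanged.

\section{Summary and perspectives}

The gravitational phases of a transparent optical device are bracketed by its flat-space phases at two redshifted frequencies, and the shifts of its resonances are bounded by travel times along closed curves. For a uniformly absorbing device the first-order phase has a remainder fixed by the loss tangent and the size of the perturbation. These results give the optical COW phase, and its independence of $\gamma$, explicit error bounds in wave optics. Polarization rotation in an axisymmetric guide is determined by the effective index and one term due to the index profile.

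The derivations require the apparatus to be at rest with respect to a Killing field. Links to a moving satellite, and a self-consistent treatment of the elastic response, remain open.

\appendix

\section{Placement of the apparatus}

Let the sectional curvatures of $l_{ij}$ be bounded in modulus by $\cR$. Consider isotropic materials whose intrinsic $\varepsilon$ and $\mu$ are unaffected by strain; a photoelastic response would multiply the small values of $\eta$ below by a material constant. If $f_1,f_2,f_3$ are the principal stretches, the eigenvalues of $\tilde\varepsilon/\varepsilon$ and $\tilde\mu/\mu$ are $f_1f_2f_3/f_i^2$. In both placements below one direction is radial, with $f_1=1$ by the Gauss lemma. Hence we may take $\eta=|\ln f_2|+|\ln f_3|$.

\textit{Compact body.} We place the body by the exponential map at its centre, with $L$ below the injectivity radius and $y:=\sqrt\cR L<\pi$. The Rauch comparison theorem \cite{ce} gives $\sin y/y\leq f_{2,3}\leq\sinh y/y$. Since $\sin y\sinh y\leq y^2$, the first bound of Eq.~\eqref{eta} follows.

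\textit{Guide.} Let the axis $C$ have the arc length $s$ and bending curvature at most $\kappa$, with $\kappa\rho\leq0.1$ and $\sqrt\cR\rho\leq0.1$. The flat reference is the Euclidean tube whose axis has the same length and the same curvature components in a parallel frame of the normal bundle. We treat it as an abstract flat domain, so contact between its turns plays no role. The two tubes are identified by Fermi coordinates $(s,r,\phi)$.

Along each normal geodesic, $Y_s=\partial_s$ and $Y_\phi=\partial_\phi$ are Jacobi fields. In a parallel frame they have the same initial data as their Euclidean counterparts $Y^0$, and
\be
|Y(r)-Y^0(r)|\leq\cR\int_0^r(r-r')|Y(r')|\,dr'.
\ee
The Euclidean fields are orthogonal, with $0.9\leq|Y_s^0|\leq1.1$ and $|Y_\phi^0|=r$. Iteration gives $|Y_s|\leq1.1\cosh(\sqrt\cR r)\leq1.106$ and $|Y_\phi|\leq1.002\,r$. Therefore
\be
\frac{|Y_s-Y_s^0|}{|Y_s^0|}\leq0.62\,\cR r^2,\qquad \frac{|Y_\phi-Y_\phi^0|}{|Y_\phi^0|}\leq0.17\,\cR r^2.
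\ee
It follows that $|f_{2,3}-1|\leq0.65\,\cR\rho^2$, which gives the second bound of Eq.~\eqref{eta}.

Finally, let $f(\vx)$ be the integral of the one-form $a$ along the axis and then along the normal geodesic to $\vx$. The form $a'=a-df$ vanishes on the axis and has no radial component. Hence $\partial_r[a'(Y)]=da(\partial_r,Y)$ for $Y=Y_s,Y_\phi$. Integrating with the above bounds gives
\be
|\va\,'|\leq\tfrac32\rho\sup|da|=3\rho\sup(\Omega/V),
\ee
where $\Omega$ is the local rotation rate. We specify the port profiles in this synchronization. Returning to the original time coordinate multiplies the transmission amplitude by the Sagnac factor $\exp(i\omega\int_Ca)$.

\end{document}
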